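\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{fact}[thm]{Fact}

\newcommand{\co}{\colon\thinspace}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\Fix}{\operatorname{Fix}}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}

\begin{document}

\title{Poincar\'e series and intersections in hyperbolic manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Belegradek's theorem that a precompact family of
discrete faithful representations into the isometry group of a rank one
symmetric space produces only finitely many intersection forms. The
intersection number is written as a sum over the group, and both the size
and the number of the nonzero terms are bounded. No limit group or limit
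manifold is needed. A second sum over the group gives a direct proof of his
general theorem on invariants and geometric limits.
\end{abstract}

\noindent{\small {\bf AMS classification:} 30F40, 53C23, 57R20; 22E40.\\
{\bf Keywords:} hyperbolic manifold, intersection number, Thom form,
Poincar\'e series.}

\section{Introduction}

By a {\it hyperbolic manifold} we mean $X/\Gamma$, where $X$ is a negatively
curved symmetric space and $\Gamma$ is a discrete torsion-free group of
isometries. The group $\Gamma$ determines the homology of $X/\Gamma$, but in
infinite volume it need not determine the intersection numbers
$\alpha\cdot\beta$ of classes of complementary dimensions. Call a homotopy
equivalence $f$ between oriented $n$--manifolds {\it intersection preserving}
when $f_*\alpha\cdot f_*\beta=\alpha\cdot\beta$ for all such classes.
In this paper we simplify the proofs of the principal results of
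Belegradek~\cite{Bel1}, beginning with the following.

\begin{thm}[{\cite[Theorem 1.1]{Bel1}}]\label{intro:finite}
Let $X$ be a negatively curved symmetric space and $G$ its group of
orientation-preserving isometries. Suppose that $\pi$ has a finite
classifying complex, and that $\rho_k\co\pi\to G$ are discrete injective
representations forming a precompact set for pointwise convergence.

Then there are only finitely many manifolds $X/\rho_k(\pi)$ up to
intersection preserving homotopy equivalence.
\end{thm}

In~\cite{Bel1} this is derived from a statement about arbitrary invariants of
maps, called there the Main theorem. (The terminology is recalled in
section~\ref{S:limits}.)

\begin{thm}[{\cite[Theorem 11.1]{Bel1}}]\label{intro:main}
Let $X$ be a complete contractible Riemannian manifold, for example a
homogeneous one, and $G$ a closed group of orientation-preserving isometries.
Let $K$ be a finite connected CW--complex, $\pi=\pi_1(K)$, and $\iota$ an
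invariant of maps of $K$ into oriented manifolds. Suppose that
$\rho_k\co\pi\to G$ converge pointwise to $\rho$, and that the groups
$\rho_k(\pi)$ are torsion-free and converge geometrically to a discrete
group $\Gamma$.

If $f\co K\to X/\Gamma$ induces $\rho\co\pi\to\Gamma$, then $\iota(\rho_k)$
is eventually equal to $\iota(f)$.
\end{thm}

The proof of~\ref{intro:main} in~\cite{Bel1} rests on a theorem of
Lok~\cite{Lok}, quoted there with a sketch, which embeds compact pieces of
$X/\Gamma$ into $X/\rho_k(\pi)$. To reach~\ref{intro:finite}, one must also
show that the geometric limit is discrete. This is done by analyzing its
identity component with the help of the Zassenhaus and Selberg lemmas and
the structure theory of parabolic groups. The later proof in~\cite{Bel2},
which also covers variable pinched curvature, uses instead the Margulis lemma
and Fukaya's equivariant compactness theorem~\cite{Fuk}.

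We use none of these results, and we prove the two theorems independently.
For~\ref{intro:finite}, we sum one fixed form on $X\times X$ over a discrete
group $\Gamma$. This bounds an intersection number in $X/\Gamma$ by the
volumes of the two cycles times the number of orbit points in a ball. One
commutator then shows that either the number of orbit points is uniformly
bounded, or all intersections vanish. For~\ref{intro:main}, we write a Whitney
embedding of $X/\Gamma$ as the sum over $\Gamma$ of a compactly supported
function. Summing the same function over $\rho_k(\pi)$ gives the comparison
map, and no equivariant patching is required.

The applications in~\cite{Bel1} follow as well. As in that paper, they need
one further input, the Bestvina--Feighn compactness theorem, which plays no
part in~\ref{intro:finite} or~\ref{intro:main}. A group {\it splits} over a
subgroup if it is a nontrivial amalgam or an HNN--extension over that subgroup.

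\begin{cor}[{\cite[Corollary 1.2]{Bel1}}]\label{intro:split}
Fix $n$ and a group $\pi$ that has a finite classifying complex and splits
over no virtually nilpotent subgroup. Up to intersection preserving homotopy
equivalence, there are only finitely many oriented hyperbolic $n$--manifolds
with fundamental group $\pi$.
\end{cor}

\begin{thm}[{\cite[Theorems 1.4 and 13.5]{Bel1}}]\label{intro:vector}
Fix a closed negatively curved manifold $M$ and an integer $n>\dim M\ge 3$.
Up to isomorphism, only finitely many orientable vector bundles are normal
bundles of $\pi_1$--injective smooth embeddings of $M$ into hyperbolic
$n$--manifolds. In particular, only finitely many orientable bundles over $M$
have a hyperbolic $n$--manifold as total space.
\end{thm}

The ingredients have well-known sources. Kapovich~\cite{Kap1} estimated
intersections of surfaces in real hyperbolic $4$--manifolds directly, and
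his work is the closest in spirit to our proof of~\ref{intro:finite}.
Poincar\'e series representing the duals of totally geodesic cycles appear in
the work of Kudla and Millson~\cite{KM} (see~\cite{Bra} for the relation to
Thom forms); we apply the idea to the diagonal. The commutator estimate is
that of Zassenhaus~\cite[8.16]{Rag}, and the resulting uniform discreteness
is of the kind found by Chuckrow, J{\o}rgensen, Wielenberg and Martin
(see~\cite{Kap2} for the history). Comparing manifolds through a tubular
neighborhood in Euclidean space is familiar from proofs of Gromov's
convergence theorem~\cite{Kat}. Our contribution is to combine these devices
so that they replace the convergence theory used in~\cite{Bel1}.

\paragraph{Outline of the paper.}
Sections~\ref{S:series}, \ref{S:discrete} and~\ref{S:finite} contain the
proof of theorem~\ref{intro:finite}. Section~\ref{S:limits}, which can be
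read separately, proves theorem~\ref{intro:main}. The applications are in
section~\ref{S:vector}.

\section{Intersection numbers as Poincar\'e series}
\label{S:series}

Except in section~\ref{S:limits}, $X$ is an oriented negatively curved
symmetric space of dimension $n\ge 2$ with a base point $o$, and $G$ is its
group of orientation-preserving isometries. The action of $G$ is transitive
and proper; in particular $G(r)=\{g\in G: d(o,go)\le r\}$ is compact.
Homology has integer coefficients.

We need a $G$--invariant Thom form on $TX$, and we recall its classical
construction. On the unit tangent bundle of an oriented Riemannian
$n$--manifold, Chern~\cite{Che} defined an $(n-1)$--form $\Pi$ which has
integral $1$ on each fiber and whose differential is pulled back from the
base. It is given by a universal expression in the connection and curvature
forms, so orientation-preserving isometries preserve it. Pull $\Pi$ back
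radially to the nonzero vectors of $TX$, and put
$$U=d\bigl(\chi(|v|)\,\Pi\bigr),$$
where $\chi$ is a smooth function equal to $-1$ near $0$ and to $0$ on
$[1/2,\infty)$ (compare~\cite[\S 12]{BT}). Near the zero section $U=-d\Pi$,
so $U$ extends smoothly to $TX$. It is closed, $G$--invariant, supported
inside the unit disc bundle, and has integral $1$ on each fiber.

Transport $U$ to a form $\Phi$ on $X\times X$ by the diffeomorphism
$$E\co TX\to X\times X,\qquad E(x,v)=(x,\exp_x v).$$
Then $\Phi$ is invariant under the diagonal action of $G$ and is supported in
$\{d(x,y)\le 1\}$. This set is compact modulo $G$, so the pointwise norm of
$\Phi$ has a finite maximum $C=C(X)$.

For a smooth singular chain $a=\sum n_i\sigma_i$ put
$\vol(a)=\sum|n_i|\vol(\sigma_i)$. Here volume is counted with multiplicity,
and a $0$--simplex has volume $1$.

\begin{prop}\label{estimate}
Let $\Gamma\le G$ be discrete and torsion-free. Let $a$ and $b$ be smooth
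chains of complementary dimensions in the closed ball $B(o,R)$ that project
to cycles in $N=X/\Gamma$, with homology classes $\alpha$ and $\beta$. Then
\begin{equation}\label{formula}
\alpha\cdot\beta=\pm\sum_{\gamma\in\Gamma}\int_{a\times\gamma b}\Phi,
\end{equation}
and consequently
$$|\alpha\cdot\beta|\le
C\,\vol(a)\,\vol(b)\;\#\bigl(\Gamma\cap G(2R+1)\bigr).$$
\end{prop}

\begin{proof}
The map $E$ descends to a covering $\bar E\co TN\to N\times N$, and $U$
descends to a Thom form on $TN$. The locally finite sum
$$\Phi_\Gamma=\sum_{\gamma\in\Gamma}(1\times\gamma)^*\Phi$$
is $\Gamma\times\Gamma$--invariant. As a closed form on $N\times N$, it is the
sum of $U$ over the sheets of $\bar E$. Hence, for any closed compactly
supported $n$--form $\eta$ on $N\times N$,
$$\int_{N\times N}\eta\wedge\Phi_\Gamma
=\int_{TN}\bar E^*\eta\wedge U=\int_{\mathrm{diagonal}}\eta .$$
The second equality says that a Thom form is dual to the zero section. It
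applies because $\bar E$ is proper on the closed unit disc bundle, so that
$\bar E^*\eta$ has compact support there.

Thus $\Phi_\Gamma$ represents the Poincar\'e dual of the diagonal. Up to
sign, the value of this class on $\alpha\times\beta$ is the intersection
number~\cite[VIII.13]{Dol}, which gives~\eqref{formula}. Each term
in~\eqref{formula} has absolute value at most $C\vol(a)\vol(b)$. It vanishes
unless $d(x,\gamma y)\le 1$ for some $x,y\in B(o,R)$, and in that case
$\gamma\in G(2R+1)$.
\end{proof}

\section{Discrete groups with bounded generators}
\label{S:discrete}

We next control the last factor in~\ref{estimate}.

\begin{lem}\label{commutator}
For each compact set $S\subset G$ there is a neighborhood $W$ of $1$ with the
following property. If $\Gamma\le G$ is discrete and $\Gamma\cap W\ne\{1\}$,
then some $\gamma\in\Gamma\setminus\{1\}$ commutes with $s\gamma s^{-1}$ for
every $s\in S\cap\Gamma$.
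\end{lem}

\begin{proof}
Fix a norm on the Lie algebra, and write $|g|=\|\log g\|$ for $g$ near $1$.
The smooth map $c(g,s)=[g,sgs^{-1}]$ satisfies $c(1,s)=1$, and its derivative
in $g$ at $g=1$ is $I+\mathrm{Ad}_s-I-\mathrm{Ad}_s=0$. As $S$ is compact,
there is a compact ball $W=\{|g|\le\varepsilon\}$ such that
$|c(g,s)|\le |g|/2$ on $W\times S$. Choose a nontrivial element $\gamma$ of
the finite set $\Gamma\cap W$ with $|\gamma|$ least. Minimality forces
$c(\gamma,s)=1$ for all $s\in S\cap\Gamma$.
\end{proof}

Recall that an isometry $\delta$ with no fixed point in $X$ is of one of two
types~\cite[\S 6]{BGS}. Either it is {\it axial}: it translates a geodesic,
whose two endpoints form its fixed set $\Fix(\delta)$ at infinity. Or it is
{\it parabolic}: $\Fix(\delta)$ is one point, and $\delta$ preserves each
horosphere centered there. This applies to all nontrivial elements of a
discrete torsion-free group. The product decompositions in the next proof
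are those of~\cite[12.1]{Bel1}.

\begin{lem}\label{vanishing}
Let $\Gamma\le G$ be discrete and torsion-free. Suppose that some
$\gamma\in\Gamma\setminus\{1\}$ commutes with $s\gamma s^{-1}$ for all $s$ in
a generating set of\/ $\Gamma$. Then all intersection numbers in $X/\Gamma$
vanish.
\end{lem}

\begin{proof}
No element of $\Gamma$ interchanges two points at infinity, since it would
fix a point on the geodesic joining them. So an element of $\Gamma$ that
preserves $\Fix(\delta)$, where $1\ne\delta\in\Gamma$, fixes it pointwise.
In particular, commuting nontrivial elements have equal fixed sets.
Therefore $s\Fix(\gamma)=\Fix(s\gamma s^{-1})=\Fix(\gamma)$ for each
generator $s$, and $\Gamma$ fixes a point $\xi$ at infinity.

If all nontrivial elements are parabolic, then
$X/\Gamma\cong(H/\Gamma)\times\R$ for a horosphere $H$ centered at $\xi$.
Otherwise, some $\delta\in\Gamma$ translates a geodesic $A$ towards $\xi$.
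Take $x\in A$ and any $\eta\in\Gamma$. Since $\eta$ fixes $\xi$, the distances
$d(\delta^{-j}\eta\delta^jx,x)=d(\eta\delta^jx,\delta^jx)$ are bounded for
$j\ge 0$. By discreteness two of the elements $\delta^{-j}\eta\delta^j$
coincide. Thus $\eta$ commutes with a nontrivial power of $\delta$, and so
preserves $A$. Hence $X/\Gamma$ is the total space of an orientable vector
bundle over the circle $A/\Gamma$, that is, $S^1\times\R^{n-1}$.

In both cases $X/\Gamma$ has a factor $\R$, and translation along it makes
any two cycles disjoint.
\end{proof}

\section{Finiteness of intersection forms}
\label{S:finite}

Let $\pi$ be a finitely generated group, and let
$\mathcal R\subset\mathrm{Hom}(\pi,G)$ be a precompact set of representations
with discrete torsion-free images. They need not be injective. Each
$\rho\in\mathcal R$ induces a map $\rho_*\co H_*(\pi)\to H_*(X/\rho(\pi))$.
We represent the image classes by the usual straightening with centers of
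mass.

\begin{lem}\label{chains}
For each $\alpha\in H_m(\pi)$ there is $R$ such that, for all
$\rho\in\mathcal R$, the class $\rho_*\alpha$ is represented by the
projection of a smooth chain in $B(o,R)$ of volume at most $R$.
\end{lem}

\begin{proof}
For $x_0,\dots,x_m\in X$ and $t$ in the standard $m$--simplex, the function
$\sum t_i\,d(x_i,\cdot)^2$ is smooth and proper, with positive definite
Hessian. Let $[x_0,\dots,x_m](t)$ be its unique minimum point. By the implicit
function theorem it depends smoothly on $t$ and the $x_i$. The singular
simplices $[x_0,\dots,x_m]$ are compatible with faces and isometries, so
$$(\gamma_0,\dots,\gamma_m)\mapsto[\rho(\gamma_0)o,\dots,\rho(\gamma_m)o]$$
is a $\rho$--equivariant chain map from the homogeneous bar resolution of
$\pi$ to the singular complex of $X$. It therefore induces $\rho_*$.
Represent $\alpha$ by a fixed finite combination of tuples. The resulting
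vertices stay in a compact set as $\rho$ runs over $\mathcal R$, so the
simplices and their first derivatives are uniformly bounded.
\end{proof}

\begin{thm}\label{bounded}
For any $\alpha\in H_m(\pi)$ and $\beta\in H_{n-m}(\pi)$, the integers
$\rho_*\alpha\cdot\rho_*\beta$, $\rho\in\mathcal R$, are bounded.
\end{thm}

\begin{proof}
Fix a finite generating set of $\pi$ and a compact set $S\subset G$
containing its images under all $\rho\in\mathcal R$. Take $W$
from~\ref{commutator}, and an $R$ that serves for both classes
in~\ref{chains}. If $\rho(\pi)\cap W\ne\{1\}$, then
$\rho_*\alpha\cdot\rho_*\beta=0$ by~\ref{commutator} and~\ref{vanishing}.

Choose an open neighborhood $V$ of $1$ with $V^{-1}V\subset W$, and cover
$G(2R+1)$ by translates $g_1V,\dots,g_LV$. If $\rho(\pi)\cap W=\{1\}$, each
translate contains at most one element of $\rho(\pi)$. Then~\ref{estimate}
gives $|\rho_*\alpha\cdot\rho_*\beta|\le CR^2L$.
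\end{proof}

\begin{proof}[Proof of theorem~\ref{intro:finite}]
The group $\pi$ is finitely generated and torsion-free, and $H_*(\pi)$ is
finitely generated. Applying~\ref{bounded} to pairs of generators of
$H_*(\pi)$, we see that the $\rho_k$ define only finitely many intersection
pairings on $H_*(\pi)$. When $\rho_k$ and $\rho_l$ define the same pairing,
the homotopy equivalence $X/\rho_k(\pi)\to X/\rho_l(\pi)$ inducing
$\rho_l\rho_k^{-1}$ is intersection preserving.
\end{proof}

\section{Invariants and geometric limits}
\label{S:limits}

In this section $X$, $G$ and $K$ are as in~\ref{intro:main}, and $X$ is
oriented. Thus $G$ is a Lie group acting smoothly and properly on $X$.
(Properness, which amounts to $G$ being closed, is used tacitly
in~\cite{Bel1}.)

An {\it invariant of maps of $K$ into oriented manifolds} assigns a value
$\iota(f)$ to each continuous map $f$ from $K$ to an oriented smooth manifold.
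The value must be unchanged by homotopy of $f$, and by composing $f$ with an
orientation-preserving diffeomorphism of its target onto an open subset of
another manifold. If $\rho(\pi)$ is discrete and torsion-free, $\iota(\rho)$
denotes the value on a map $K\to X/\rho(\pi)$ inducing $\rho$. Such a map is
unique up to homotopy, since its target is aspherical.

Subgroups $\Gamma_k\le G$ {\it converge geometrically} to $\Gamma$ if every
$\gamma\in\Gamma$ is a limit of elements $\gamma_k\in\Gamma_k$, and every
limit along a subsequence of elements $g_k\in\Gamma_k$ belongs to $\Gamma$.
The next lemma is a form of the classical fact that the counting measures
converge too (compare~\cite[VIII.5]{Bou}).

\begin{lem}\label{sums}
Let torsion-free groups $\Gamma_k$ converge geometrically to a discrete
group $\Gamma$. Then $\Gamma$ is torsion-free, $\Gamma_k$ is discrete for
large $k$, and for each smooth compactly supported $h\co X\to\R^l$,
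$$\sum_{g\in\Gamma_k}h\circ g\ \longrightarrow\
\sum_{\gamma\in\Gamma}h\circ\gamma$$
in the $C^1$ topology on compact sets.
\end{lem}

\begin{proof}
First, nontrivial elements $g_k\in\Gamma_k$ cannot tend to $1$, even along a
subsequence. Indeed, choose $\varepsilon>0$ so that the compact set
$Z=\exp\{\varepsilon\le\|v\|\le2\varepsilon\}$ misses $\Gamma$. Every
nontrivial element close to $1$ has a power in $Z$, and such powers of the
$g_k$ would accumulate at a point of $Z\cap\Gamma$. In particular, $\Gamma_k$
is discrete for large $k$.

For each $\gamma\in\Gamma$ choose $\gamma_k\in\Gamma_k$ tending to $\gamma$.
If $\gamma^j=1$ with $j>0$, then $\gamma_k^j\to1$. So for large $k$ we get
$\gamma_k^j=1$, hence $\gamma_k=1$, and therefore $\gamma=1$.

Let $B\subset X$ be open and relatively compact. On $B$, only elements of
the compact set $Q=\{g\in G: g\bar B\cap\mathrm{supp}\,h\ne\emptyset\}$
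contribute to the sums. For large $k$, the finitely many elements $\gamma_k$
with $\gamma\in\Gamma\cap Q$ are distinct and include all of
$\Gamma_k\cap Q$. For otherwise a subsequence of omitted elements $g_k$ would
converge to some $\gamma\in\Gamma\cap Q$, giving $1\ne\gamma_k^{-1}g_k\to1$.
So on $B$ the left side is $\sum_{\gamma\in\Gamma\cap Q}h\circ\gamma_k$, which
converges term by term together with its derivatives.
\end{proof}

\begin{proof}[Proof of theorem~\ref{intro:main}]
Put $\Gamma_k=\rho_k(\pi)$, and assume throughout that $k$ is large.
By~\ref{sums} we have coverings of oriented manifolds $q\co X\to N=X/\Gamma$
and $q_k\co X\to X/\Gamma_k$.

{\it Step 1: maps of $K$.}\quad
Fix a contraction $H\co X\times[0,1]\to X$ with $H(x,0)=o$ and $H(x,1)=x$.
Choose one cell from each $\pi$--orbit in the universal cover $\tilde K$.
Define a $\rho_k$--equivariant map $\tilde f_k\co\tilde K\to X$ by induction
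on skeleta: send the chosen vertices to $o$, and on a chosen cell with
characteristic map $\sigma$ put
$$\tilde f_k(\sigma(tu))=H\bigl(\tilde f_k(\sigma(u)),t\bigr),
\qquad |u|=1,\quad 0\le t\le1.$$
Define $\tilde f$ from $\rho$ in the same way. By induction
$\tilde f_k\to\tilde f$ uniformly on each closed cell. The quotient maps
$f_k\co K\to X/\Gamma_k$ induce $\rho_k$, and after a homotopy we may assume
that $f$ is the quotient of $\tilde f$. Take a compact set $D\subset\tilde K$
mapping onto $K$, and an open ball $B\subset X$ containing $\tilde f(D)$.
Then $f_k(K)\subset q_k(B)$.

{\it Step 2: comparison maps.}\quad
Embed $N$ in some $\R^l$, and let $r$ be a smooth retraction of a tubular
neighborhood onto $N$. Choose a smooth compactly supported function $\lambda$
on $X$ with $\sum_{\gamma\in\Gamma}\lambda\circ\gamma=1$ near $\bar B$.
(Take $\lambda=\mu\cdot\theta(\sum_\gamma\mu\circ\gamma)$, where $\mu\ge0$ is
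a bump function equal to $1$ near $\bar B$, and $\theta$ is smooth with
$\theta(t)=1/t$ for $t\ge1$.) Regard $q$ as a map to $\R^l$ and set
$$h=\lambda q,\qquad F_k=r\circ\sum_{g\in\Gamma_k}h\circ g .$$
The map $F_k$ and its open domain are $\Gamma_k$--invariant. Near $\bar B$ we
have $\sum_{\gamma\in\Gamma}h\circ\gamma=q$. Hence, by~\ref{sums}, $F_k$ is
defined and converges to $q$ in $C^1$ on a fixed neighborhood of $\bar B$.
It therefore descends to an orientation-preserving local diffeomorphism
$\psi_k\co q_k(B)\to N$.

We claim that $\psi_k$ is injective for large $k$. If not, along a subsequence
there are $x_k,y_k\in B$ in different $\Gamma_k$--orbits with
$F_k(x_k)=F_k(y_k)$, $x_k\to x$ and $y_k\to y$. Then $q(x)=q(y)$, so
$y=\gamma x$ with $\gamma\in\Gamma$. Choose $\gamma_k\in\Gamma_k$ tending to
$\gamma$. The distinct points $\gamma_kx_k$ and $y_k$ both tend to $y$ and
have the same image under $F_k$. This is impossible, because maps converging
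in $C^1$ to a local diffeomorphism are eventually injective on a fixed
neighborhood of $y$.

{\it Step 3: conclusion.}\quad
Since $F_k\tilde f_k\to q\tilde f$ uniformly on $D$, the maps $\psi_kf_k$
converge uniformly to $f$, and so are eventually homotopic to $f$. Both
$\psi_k$ and the inclusion $q_k(B)\subset X/\Gamma_k$ are
orientation-preserving open embeddings. Hence
$$\iota(\rho_k)=\iota\bigl(f_k\co K\to q_k(B)\bigr)=\iota(\psi_kf_k)=\iota(f),$$
as required.
\end{proof}

\section{Splittings and vector bundles}
\label{S:vector}

The deductions below follow~\cite{Bel1}, except that we bound Pontrjagin
classes by Chern--Weil theory, in place of counting components of
representation varieties. We quote the compactness theorem, which comes from
the work of Rips and Bestvina--Feighn~\cite[Theorem 9.5]{BF};
see~\cite[section 2.4]{Bel2} for this formulation.

\begin{fact}\label{compactness}
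Let $\pi$ be a finitely presented group with a fixed finite generating set.
Assume that $\pi$ is not virtually nilpotent and splits over no virtually
nilpotent subgroup. Then there is $D=D(\pi,X)$ such that, for each discrete
injective representation $\pi\to G$, some point of $X$ is moved by at most $D$
by every generator.
\end{fact}

Conjugating in $G$ moves this point to $o$, and thereby places all these
representations in one precompact set. Up to scaling there are finitely many
spaces $X$ of each dimension, each with two orientations. So in the proofs
below we may fix the oriented space $X$.

\begin{proof}[Proof of corollary~\ref{intro:split}]
If $\pi$ is not virtually nilpotent, combine~\ref{compactness}
with~\ref{intro:finite}. If $\pi$ is trivial there is nothing to prove.
Otherwise $\pi$, being torsion-free, has a nontrivial normal nilpotent
subgroup. A nontrivial central element of that subgroup commutes with all
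its conjugates in $\pi$, so all intersections vanish by~\ref{vanishing}.
\end{proof}

\begin{proof}[Proof of theorem~\ref{intro:vector}]
Put $d=\dim M$, $m=n-d$ and $\pi=\pi_1(M)$. Orientable line bundles are
trivial, so assume $m\ge2$. Let $f\co M\to N$ be one of the embeddings, and
orient its normal bundle $\nu$. Lifting $f$ to a cover of $N$ does not change
$\nu$, so we may assume that $f$ is a homotopy equivalence.

We first show that the rational Euler and Pontrjagin classes of $\nu$ take
finitely many values. Pullback to the orientation cover is injective on
rational cohomology, so for this purpose we may assume that $M$, and hence
$N$, is orientable.

Virtually nilpotent subgroups of $\pi$ are trivial or infinite cyclic,
because $\pi$ is torsion-free and word-hyperbolic. Suppose that $\pi$ splits
over such a subgroup $A$. The vertex groups have infinite index, so they are
fundamental groups of open aspherical $d$--manifolds and have $H_d=0$. Also
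$H_{d-1}(A)=0$, since $d\ge3$. The Mayer--Vietoris sequence gives
$H_d(\pi)=0$, whereas $H_d(\pi)=\Z$. Thus there is no such splitting. As $\pi$
is not cyclic, fact~\ref{compactness} applies, and we may assume that the
holonomy representations of the manifolds $N$ form a precompact set.

For each $\alpha\in H_m(M)$ the integers
$$\langle e(\nu),\alpha\rangle=\pm f_*\alpha\cdot f_*[M]$$
are bounded by~\ref{bounded}. The Pontrjagin forms of $X$ are $G$--invariant,
hence bounded. So for each $\alpha\in H_{4i}(M)$ the integers
$\langle p_i(f^*TN),\alpha\rangle$ are bounded by~\ref{chains}. Since $H_*(M)$
is finitely generated, the rational classes $e(\nu)$ and
$p(\nu)=p(f^*TN)\,p(TM)^{-1}$ take finitely many values.

Return to the original $M$. The integral classes of $\nu$ also take finitely
many values, because the torsion of $H^*(M;\Z)$ is finite. We finish with a
standard argument, credited in~\cite{Bel1} to Rosenberg. The classes $p_i$
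with $0<2i<m$, together with $e$ when $m$ is even, freely generate
$H^*(BSO(m);\mathbb Q)$. They define a map from $BSO(m)$ to a product of
spaces $K(\Z,2j)$, which is an isomorphism on rational cohomology. Both spaces
are simply connected and of finite type, so the homotopy fiber has finite
homotopy groups. By obstruction theory, a map from $M$ to the product has
only finitely many lifts up to homotopy. Hence there are finitely many
possibilities for $\nu$. The last assertion follows by taking $f$ to be the
zero section.
\end{proof}

\end{document}
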